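\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G_\e}
\newcommand{\LL}{\mathcal L}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ja}{\mathfrak a}
\newcommand{\OO}{\mathcal O}
\numberwithin{equation}{section}
\title[Ginzburg--Landau minimizers under magnetic steps]{Ginzburg--Landau minimizers under magnetic steps: one-dimensional profiles and flux quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
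\begin{document}

\begin{abstract}
We consider the planar Ginzburg--Landau functional with an applied field that is uniform or has sign-changing steps, in the regime where superconductivity lives on the boundary and on the discontinuity curves. We prove the conjecture of Assaad, Kachmar and Persson-Sundqvist that the energy of a straight step is given by a one-dimensional functional. For closed curves we obtain a three-term expansion of the ground state energy, whose last term oscillates with the flux, and we determine the winding numbers of the minimizers. In a disc with a uniform field, we show that every minimizer is a giant vortex.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with a type~II superconductor in a strong, piecewise constant magnetic field. Our purpose is to describe its ground states precisely enough to detect a single flux quantum.

Let $\Omega\subset\R^2$ be a bounded, simply connected domain with $C^\infty$ boundary $\Gamma_0$. The applied field $B_0$ is piecewise constant and does not vanish. It jumps along disjoint smooth Jordan curves $\Gamma_1,\dots,\Gamma_\ell\subset\Omega$, the \emph{magnetic edges}, and changes sign across each of them. We allow $\ell=0$, which is the case of a uniform field. For $\psi\in H^1(\Omega;\mathbb C)$ and $A\in H^1(\Omega;\R^2)$, set
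\begin{equation}\label{eq:GL}
\G(\psi,A)=\int_\Omega\Big(|(\nabla-i\e^{-2}A)\psi|^2-\frac{\lambda}{\e^2}|\psi|^2+\frac{\lambda}{2\e^2}|\psi|^4+\frac1{\e^4}|\curl A-B_0|^2\Big)dx .
\end{equation}
In terms of the Ginzburg--Landau parameter $\kappa$ and the field intensity $H$, we have $\e=(\kappa H)^{-1/2}$ and $\lambda=\kappa/H$. We fix $\lambda$ and let $\e\to0$. It is standard that minimizers exist, solve the Ginzburg--Landau equations and satisfy $|\psi|\le1$ (see \cite{FH,AKP}).

Each curve is associated with a model in the normal variable $t$, of one of two types:
\begin{itemize}
\item \emph{Boundary:} $I=(0,\infty)$, and $\sigma(t)=\sigma_+\neq0$.
\item \emph{Edge:} $I=\R$, and $\sigma(t)=\sigma_\pm$ for $\pm t>0$, with $\sigma_+\sigma_-<0$.
\end{itemize}
For $\xi\in\R$, let $W_\xi(t)=\xi+\sigma(t)t$. Let $\mu(\xi)$ be the lowest eigenvalue of $-\partial_t^2+W_\xi^2$ in $L^2(I)$, with the Neumann condition in the boundary case, and let $\beta=\inf_\xi\mu(\xi)$. For a boundary, $\beta=\Theta_0|\sigma_+|$, where $\Theta_0\approx0.59$ is the de Gennes constant. The nonlinear fiber problem is
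\begin{equation}\label{eq:1D}
\mathcal E_\xi(u)=\int_I\Big(|u'|^2+W_\xi^2u^2-\lambda u^2+\frac\lambda2u^4\Big)dt,\qquad E_0=\inf_{\xi,u}\mathcal E_\xi(u),
\end{equation}
where $u$ is real and belongs to $B^1(I)=\{u\in H^1(I):tu\in L^2(I)\}$. Note that $E_0<0$ if and only if $\lambda>\beta$.

Assaad, Kachmar and Persson-Sundqvist \cite{AKP} found the leading term of the ground state energy in the presence of a step with $(\sigma_+,\sigma_-)=(1,a)$, $-1\le a<0$. The energy per unit length of the edge is, in our normalization, the limit of $e(R)/R$ as $R\to\infty$, where $S_R=(0,R)\times\R$ and
\[
e(R)=\inf_{u\in C_c^\infty(S_R)}\int_{S_R}\Big(|(\partial_s+i\sigma(t)t)u|^2+|\partial_tu|^2-\lambda|u|^2+\frac\lambda2|u|^4\Big)ds\,dt .
\]
(Their parameter is $b=1/\lambda$, and their functionals are $b$ times ours.) They conjectured that this limit equals $E_0$ when $\beta<\lambda<|a|$. The case $a=-1$ reduces by symmetry to a theorem of Correggi and Rougerie \cite{CR1}. To our knowledge, the case $-1<a<0$ has remained open. Our first result settles it, the endpoint $\lambda=|a|$ included.

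\begin{theorem}\label{thm:strip}
Let $(\sigma_+,\sigma_-)=(1,a)$ with $-1\le a<0$, and let $0<\lambda\le|a|$. There is $C>0$ such that
\[
RE_0\le e(R)\le RE_0+C\qquad(R\ge2).
\]
\end{theorem}

We return to \eqref{eq:GL}. Let $\Omega_j$ be the region enclosed by $\Gamma_j$. Let $L_j$ be the length of $\Gamma_j$, and $k_j$ its curvature for the counterclockwise orientation. Let $t_j$ be the signed distance to $\Gamma_j$, positive in $\Omega_j$. The model of $\Gamma_j$ is obtained by taking for $\sigma_\pm$ the values of $B_0$ on the sides $\pm t_j>0$. Its constants carry an index $j$, which we drop when only one curve is involved.

\begin{assumption}\label{ass}
We have $0<\lambda\le\min|B_0|$, and $\lambda\ne\beta_j$ for $0\le j\le\ell$.
\end{assumption}

We call $\Gamma_j$ \emph{active} if $\lambda>\beta_j$. Unless stated otherwise, sums over $j$ run over the active curves. For such a curve, \eqref{eq:1D} has a unique minimizing pair $(\xi,f)$ with $f>0$ (Proposition~\ref{prop:flat}). We write
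\[
W=W_\xi,\qquad \omega(t)=\xi t+\tfrac12\sigma(t)t^2,\qquad S_1=2Wf,\qquad S_2=f'+2W\omega f .
\]
The linearized operator $\LL=-\partial_t^2+W^2-\lambda+3\lambda f^2$, with the Neumann condition in the boundary case, is positive and invertible. It defines a quadratic form on $\R^2$,
\begin{equation}\label{eq:Q}
Q(\alpha,k)=\|(\alpha+k\omega)f\|^2-\big\langle\alpha S_1+kS_2,\LL^{-1}(\alpha S_1+kS_2)\big\rangle=K(\alpha+ck)^2+E_2k^2 .
\end{equation}
Here $K=\|f\|^2-4\langle Wf,\LL^{-1}(Wf)\rangle$ is positive (Lemma~\ref{lem:Q}), and the second equality defines $c$ and $E_2$. Finally, we put
\begin{gather}
E_1=\langle S_2,f\rangle+\frac\lambda2\int_Itf^4\,dt,\qquad E_3=-\int_I\Big(\int_t^\infty Wf^2\Big)^2dt,\notag\\
\mathcal M(\e)=\sum_j\Big(\frac{L_jE_{0,j}}\e+2\pi E_{1,j}\Big),\qquad \mathcal R_j=E_{2,j}\int_{\Gamma_j}k_j^2\,ds+E_{3,j}L_j,\notag\\
\Phi_j(\e)=\frac1{2\pi\e^2}\int_{\Omega_j}B_0\,dx+\frac{\xi_jL_j}{2\pi\e}-c_j .\label{eq:Phi}
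\end{gather}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, the minimizers $(\psi,A)$ of $\G$ have the following properties as $\e\to0$.
\begin{enumerate}
\item The ground state energy is
\[
\G(\psi,A)=\mathcal M(\e)+\e\sum_j\Big(\mathcal R_j+\frac{4\pi^2K_j}{L_j}\dist\big(\Phi_j(\e),\Z\big)^2\Big)+o(\e).
\]
\item We have $\big\||\psi|^2-\sum_jf_j(t_j/\e)^2\big\|_{L^\infty(\Omega)}=\OO(\e^{1/5})$. In particular, for every fixed $N$, $\psi$ has no zero within distance $N\e$ of an active curve.
\item The winding number $n_j$ of $\psi$ along an active curve $\Gamma_j$ satisfies
\[
|n_j-\Phi_j(\e)|\le\dist\big(\Phi_j(\e),\Z\big)+o(1).
\]
Hence $n_j$ is the integer nearest to $\Phi_j(\e)$, provided that $\Phi_j(\e)$ stays at a fixed positive distance from $\Z+\frac12$.
\end{enumerate}
\end{theorem}

The periodic term in item~(1) is a Little--Parks oscillation of the superconducting layer. The constant $E_3$ is the contribution of the induced field. In a disc, the description becomes exact.

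\begin{theorem}\label{thm:disc}
Let $\Omega$ be the unit disc, $B_0=1$ and $\Theta_0<\lambda<1$. For $\e$ small enough, every minimizer of $\G$ is gauge equivalent to a configuration $(\varphi(r)e^{in\theta},a(r)e_\theta)$ with $\varphi>0$ on $(0,1]$. Two minimizers with the same winding number are gauge equivalent. Thus there are at most two minimizers modulo gauge, and only one if $\Phi_0(\e)$ stays at a fixed positive distance from $\Z+\frac12$.
\end{theorem}

\subsubsection*{Comparison with earlier results}
For a uniform field, the leading term of the energy is due to Pan \cite{P}. Its reduction to \eqref{eq:1D} was proved for part of the range $\Theta_0<\lambda<1$ in \cite{AH,FHP}, and for the whole range in \cite{CR1}. Correggi and Rougerie \cite{CR2,CR3} then obtained the curvature term, with a remainder $\e$ times a power of $|\log\e|$. They also proved the uniform convergence of the density, and found the winding number in a general domain up to an error $\e^{-3/4}$ times a power of $|\log\e|$. Items (1) and (3) of Theorem~\ref{thm:main} therefore go beyond these results already for $\ell=0$, while item (2) is known there for $\lambda<1$. For a step, \cite{AKP} gives the leading term and the weak limit of $|\psi|^4$.

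Flux effects are familiar in the linear theory; see \cite{FH,LS} for the disc and \cite{FHKR} for closed edges. Stable giant vortices bifurcating from the normal state of a disc were constructed in \cite{BPT}. We know of no earlier proof that they are the global minimizers for every fixed $\lambda\in(\Theta_0,1)$.

\begin{rem}
In \cite{AKP} the edge meets $\partial\Omega$. Theorem~\ref{thm:strip} identifies the edge contribution to the leading term in that geometry too. Theorem~\ref{thm:main} does not cover such crossings, nor the threshold values $\lambda=\beta_j$.
\end{rem}

\subsubsection*{Idea of the proofs}
We adapt the method devised by Assaad, Helffer and Kachmar \cite{AHK} for the linear step problem. They correct the fiber ground state by applying a resolvent to two sources, one produced by the tangential momentum and one by the curvature. The corrected state gives the upper bound, and projecting a true eigenfunction on it gives the lower bound through an effective tangential operator. Here the correctors are $-\LL^{-1}S_1$ and $-\LL^{-1}S_2$, and the effective operator is replaced by $Q$. The constant $K$ and the term $\langle S_2,f\rangle$ are the nonlinear counterparts of $c_2(a)=1-4I_2(a)$ and $M_3(a)$ in \cite{AHK}.

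As in \cite{AHK}, the method needs a sharp bound on the tangential variation of the true state. We obtain it from the energy splitting of \cite{LM} and the potential function of \cite{CR1}, which we combine into one gauge invariant identity that is exact on curved geometries. The required positivity holds across a step because the potential function vanishes on the edge. This is a nonlinear version of the formula for $\mu'$ recalled in \cite[Section~2]{AHK}.

\subsubsection*{Plan of the paper}
Section~\ref{s:fiber} treats the fiber problems. Section~\ref{s:id} contains the energy identity and the proof of Theorem~\ref{thm:strip}, and Section~\ref{s:Q} studies $Q$. Theorem~\ref{thm:main} is proved in Sections~\ref{s:up}--\ref{s:low}, and Theorem~\ref{thm:disc} in Section~\ref{s:disc}. Two appendices collect the coordinate formulas and a regularity estimate.

\section{Fiber problems}\label{s:fiber}

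\subsection{Ground states}
Let $\sigma_*=\min|\sigma|$. We use the following known facts:
\begin{equation}\label{eq:lin}
\beta<\sigma_*,\qquad\beta\text{ is attained by }\mu,\qquad\liminf_{|\xi|\to\infty}\mu(\xi)\ge\sigma_* .
\end{equation}
For a boundary, see \cite[Section~3.2]{FH}. For an edge, scaling and reflections reduce the model to $(\sigma_+,\sigma_-)=(1,a)$ with $-1\le a<0$. The first two facts are then in \cite{AK,AKP,HPRS}, and the third follows from the boundary case by Neumann bracketing at $t=0$.

\begin{lemma}\label{lem:exist}
If $\beta<\lambda\le\sigma_*$, the infimum in \eqref{eq:1D} is attained at a pair $(\xi,f)$ with $f>0$ on $\overline I$, and $E_0=-\frac\lambda2\int_If^4$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E_\xi(u)\le0$. The measure of $\{W_\xi^2\le2\lambda\}$ is bounded independently of $\xi$, so
\[
\lambda\|u\|^2\le C\|u\|_{L^4}^2+\tfrac12\|W_\xi u\|^2 .
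\]
Inserting this in $\mathcal E_\xi(u)\le0$, we see that $\|u\|_{L^4}$, $\|u'\|$, $\|W_\xi u\|$ and $\|u\|$ are bounded independently of $\xi$. Consequently $\mathcal E_\xi(u)\ge-C(\lambda-\mu(\xi))_+$. Since $E_0<0$, \eqref{eq:lin} shows that $\xi$ is bounded along a minimizing sequence. The embedding of $B^1(I)$ in $L^2\cap L^4$ is compact, so there is a minimizer, and we may take $f\ge0$. It solves the Euler--Lagrange equation, hence $f>0$ by uniqueness for the Cauchy problem. Testing the equation with $f$ gives the value of $E_0$.
\end{proof}

We treat two cases together.
\begin{itemize}
\item If $\beta<\lambda\le\sigma_*$, then $(\xi,f)$ is a pair given by Lemma~\ref{lem:exist}, and $\Lambda=\lambda(1-f^2)$.
\item If $\lambda<\beta$, then $\xi$ minimizes $\mu$, $f$ is the positive normalized eigenfunction, and $\Lambda=\beta$.
\end{itemize}
In both cases $\Lambda$ is bounded, $\Lambda<\sigma_*$, and
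\begin{equation}\label{eq:EL}
-f''+W^2f=\Lambda f,\qquad\int_IWf^2\,dt=0,\qquad f'(0)=0\ \text{ for a boundary}.
\end{equation}
The second relation expresses stationarity in $\xi$. Since $W^2\to\infty$, $f$ and $f'$ decay faster than any exponential.

\subsection{The potential function}
Following \cite{CR1}, let $F(t)=2\int_t^\infty Wf^2$. We also define
\begin{equation}\label{eq:pgX}
p=-f'/f,\qquad g=F/f^2,\qquad X=p-gW .
\end{equation}
These functions are locally Lipschitz on $\overline I$, and
\begin{equation}\label{eq:ric}
g'=2pg-2W,\qquad p'-p^2+W^2=\Lambda .
\end{equation}

\begin{lemma}\label{lem:g}
We have $F(0)=0$, $|g|<1$ on $\overline I$, and $|X(t)|\le C(1+|t|)^{-1}$. Moreover, $p(t)\operatorname{sgn}t\ge1$ for large $|t|$.
\end{lemma}

\begin{proof}
For a boundary, $F(0)=0$ by \eqref{eq:EL}. For an edge, consider the continuous function
\[
G=f'^2+(\Lambda-W^2)f^2+\tfrac\lambda2f^4 ,
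\]
where the last term is omitted if $\lambda<\beta$. By \eqref{eq:EL}, $G'=-2\sigma Wf^2=\sigma F'$ for $t\neq0$, and both $G$ and $F$ vanish at $\pm\infty$. Thus $G=\sigma_\pm F$ for $\pm t>0$. At $t=0$ this gives $(\sigma_+-\sigma_-)F(0)=0$.

The remaining assertions are invariant under $W\mapsto-W$ and under $t\mapsto-t$. It is therefore enough to consider $t\ge0$ with $\sigma_+>0$. Then $W$ is increasing. If $W(t)\ge0$, then $F(t)\ge0$ by definition. If $W(t)<0$, then $F(t)=-2\int_0^tWf^2\ge0$. Hence $g\ge0$.

The function $Z=-f'-Wf=(p-W)f$ is bounded and satisfies $Z'-WZ=(\Lambda-\sigma_+)f$. Since $\omega'=W$ and $\omega\to+\infty$,
\begin{equation}\label{eq:Z}
Z(t)=\int_t^\infty(\sigma_+-\Lambda(y))f(y)e^{\omega(t)-\omega(y)}dy>0 .
\end{equation}
So $p>W$, and
\begin{equation}\label{eq:cost}
f(t)^2-F(t)=2\int_t^\infty Zf\,dy>0 ,
\end{equation}
which means that $g<1$.

Finally, let $W(t)\ge1$. Since $p>W$, we have $f(y)\le f(t)e^{-W(t)(y-t)}$ for $y\ge t$. Then \eqref{eq:Z} gives $Z\le Cf/W$, and \eqref{eq:cost} gives $1-g\le C/W^2$. Therefore $X=Z/f+(1-g)W=\OO(1/W)$.
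\end{proof}

For an active curve, an integration by parts gives $\int FW=-\int F'\omega=2\int W\omega f^2$. Since $Xf^2=-ff'-FW$, we obtain
\begin{equation}\label{eq:E13}
E_1=\frac\lambda2\int_Itf^4-\int_IXf^2,\qquad E_3=-\frac14\int_IF^2 .
\end{equation}

\section{An energy identity}\label{s:id}

\subsection{Curved geometry}
From now on we work in the dilated domain $\Omega_\e=\e^{-1}\Omega$. We replace $\psi$, $A$ and $B_0$ by $\psi(\e\,\cdot)$, $\e^{-1}A(\e\,\cdot)$ and $B_0(\e\,\cdot)$, without changing their names. With $\nabla_A=\nabla-iA$, $B=\curl A$ and $\bb=B-B_0$,
\[
\G(\psi,A)=\int_{\Omega_\e}\Big(|\nabla_A\psi|^2-\lambda|\psi|^2+\frac\lambda2|\psi|^4+\e^{-2}\bb^2\Big)dx .
\]

Let $t$ be the signed distance to a dilated curve or to a straight line. Let $\nu=\nabla t$, and let $T$ complete it to a direct orthonormal frame $(T,\nu)$. We write $D_T=T\cdot\nabla_A$, $D_\nu=\nu\cdot\nabla_A$ and $J=\operatorname{Im}(\bar u\nabla_Au)$. Given functions $p,W,g$ of $t$, set
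\begin{equation}\label{eq:q}
U=D_Tu-iWu,\qquad V=D_\nu u+pu,\qquad q(u)=|U|^2+|V|^2-2g\operatorname{Im}(\overline UV).
\end{equation}
Then
\begin{equation}\label{eq:qpos}
q(u)\ge(1-|g|)\big(|U|^2+|V|^2\big).
\end{equation}

\begin{lemma}\label{lem:id}
Let $p,W,g$ be locally Lipschitz, with $g'=2pg-2W$, and let $X=p-gW$. For smooth $u$ and $A$,
\begin{multline}\label{eq:point}
|\nabla_Au|^2=q(u)+\big[p'+p\Delta t-p^2+W^2+g(B-W'-W\Delta t)\big]|u|^2\\
+\curl(gJ)-\Div(X|u|^2\nu).
\end{multline}
\end{lemma}

\begin{proof}
Put $P=\operatorname{Im}(\overline{D_Tu}\,D_\nu u)$ and $P_\nu=\operatorname{Re}(\bar uD_\nu u)$. Expanding \eqref{eq:q} gives
\[
q(u)=|\nabla_Au|^2-2gP+(2pg-2W)J\cdot T+2XP_\nu+(p^2+W^2-2gpW)|u|^2 .
\]
Since $\curl J=2P-B|u|^2$, we also have
\[
\curl(gJ)=2gP-gB|u|^2-g'J\cdot T,\qquad\Div(X|u|^2\nu)=(X'+X\Delta t)|u|^2+2XP_\nu .
\]
Combine the three formulas and use $X'=p'-2gpW+2W^2-gW'$.
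\end{proof}

We apply this with the functions \eqref{eq:pgX}. For a boundary, $g(0)=X(0)=0$, so the last two terms of \eqref{eq:point} produce no boundary integral. Using \eqref{eq:ric} and $W'=\sigma$, we obtain
\begin{equation}\label{eq:id}
\int|\nabla_Au|^2dx=\int\Big(q(u)+\big(\Lambda+g\bb+X\Delta t\big)|u|^2\Big)dx .
\end{equation}
By density, this holds for $A\in H^1$ and for every $u\in H^1$ supported in a tubular neighborhood of the curve. The function $u$ need not vanish on $\partial\Omega_\e$.

If $u=\rho fe^{i\theta}$ with $\rho,\theta$ real, and $v=\nabla\theta-A=v_TT+v_\nu\nu$, then
\begin{equation}\label{eq:polar}
\begin{aligned}
q(u)={}&f^2\big[(\partial_t\rho)^2+2g\rho(v_T-W)\partial_t\rho+\rho^2(v_T-W)^2\big]\\
&+f^2\big[(T\cdot\nabla\rho)^2-2g\rho v_\nu\,T\cdot\nabla\rho+\rho^2v_\nu^2\big].
\end{aligned}
\end{equation}
Both brackets are nonnegative.

\subsection{Flat geometry}
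Let $S=(0,R)\times I$ with coordinates $(s,t)$, let $A=(-\sigma(t)t,0)$, and put
\[
\mathcal F_R(u)=\int_S\Big(|\nabla_Au|^2-\lambda|u|^2+\frac\lambda2|u|^4\Big)ds\,dt .
\]

\begin{proposition}\label{prop:flat}
Let $\beta<\lambda\le\sigma_*$. For $u\in H^1$ with compact support in $(0,R)\times\overline I$,
\begin{equation}\label{eq:flat}
\mathcal F_R(u)=RE_0+\int_S\Big(q(u)+\frac\lambda2(|u|^2-f^2)^2\Big)ds\,dt .
\end{equation}
The minimizing pair $(\xi,f)$ with $f>0$ is unique.
\end{proposition}

\begin{proof}
Formula \eqref{eq:flat} is \eqref{eq:id} with $\bb=\Delta t=0$, together with $E_0=-\frac\lambda2\int f^4$.

Let $(\tilde\xi,\tilde f)$ be any minimizing pair with $\tilde f>0$. Take $\eta\in C_c^\infty((0,R);[0,1])$ with $\eta=1$ on $[1,R-1]$ and $|\eta'|\le2$. A direct computation gives
\begin{equation}\label{eq:flatup}
\mathcal F_R\big(\eta(s)\tilde f(t)e^{i\tilde\xi s}\big)\le RE_0+C .
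\end{equation}
Truncate this function in $t$, apply \eqref{eq:flat} and \eqref{eq:qpos}, and remove the truncation by Fatou's lemma. We get
\[
(R-2)\int_I\Big((1-|g|)(\tilde\xi-\xi)^2\tilde f^2+\frac\lambda2(\tilde f^2-f^2)^2\Big)dt\le C .
\]
Letting $R\to\infty$ gives $(\tilde\xi,\tilde f)=(\xi,f)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
If $\lambda\le\beta$, a Fourier transform in $s$ shows that $e(R)=0=E_0$. If $\lambda>\beta$, the lower bound follows from \eqref{eq:flat} and $q\ge0$. The upper bound follows from \eqref{eq:flatup} by density.
\end{proof}

\section{One-dimensional model with curvature}\label{s:Q}

Consider an active curve. Since $f>0$, it is the ground state of $-\partial_t^2+W^2-\Lambda$, with eigenvalue $0$. Adding $2\lambda f^2>0$ gives $\LL$, which has compact resolvent and is therefore positive and invertible.

For $(\alpha,k)\in\R^2$, $w=\alpha+k\omega$ and real $r\in H^1_{\rm loc}(\overline I)$, set
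\begin{equation}\label{eq:frakq}
\mathfrak q(r;\alpha,k)=\int_I\Big(f^2\big(r'^2+2gwr'+w^2\big)+2\lambda f^4r^2-2kXf^2r\Big)dt .
\end{equation}
The integrand equals
\begin{equation}\label{eq:squares}
f^2(r'+gw)^2+(1-g^2)f^2w^2+\frac\lambda2\Big(2f^2r-\frac{kX}\lambda\Big)^2-\frac{k^2X^2}{2\lambda} .
\end{equation}
Since $X\in L^2(I)$, $\mathfrak q$ is well defined with values in $\R\cup\{+\infty\}$.

\begin{lemma}\label{lem:Q}
The following statements hold.
\begin{enumerate}
\item $\mathfrak q(r;\alpha,k)\ge Q(\alpha,k)$ for all $r$, $\alpha$, $k$.
\item For every $\eta>0$ there are $r_1,r_2\in C_c^1(\overline I)$ such that, for all $\alpha$ and $k$,
\[
\mathfrak q(\alpha r_1+kr_2;\alpha,k)\le Q(\alpha,k)+\eta(\alpha^2+k^2).
\]
\item $K\ge\int_I(1-g^2)f^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $r$ has compact support in $\overline I$, and let $h=fr$. By \eqref{eq:EL},
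\[
\int_I(f^2r'^2+2\lambda f^4r^2)=\langle\LL h,h\rangle
\]
in the sense of forms. Next we use $F(0)=0$, $F'=-2Wf^2$, $w'=kW$ and $gW+X=p$ to get
\[
\int_I\big(2Fwr'-2kXf^2r\big)=\int_I(4Ww-2kp)f^2r=2\langle\alpha S_1+kS_2,h\rangle .
\]
Introduce the correctors $h_i=-\LL^{-1}S_i$. Completing the square,
\begin{equation}\label{eq:proj}
\mathfrak q(r;\alpha,k)=Q(\alpha,k)+\big\|\LL^{1/2}(fr-\alpha h_1-kh_2)\big\|^2 .
\end{equation}
This proves (1) for such $r$. Choosing $fr_i$ close to $h_i$ in $B^1(I)$ proves (2). Item (3) follows from (2) and \eqref{eq:squares} with $(\alpha,k)=(1,0)$.

Now let $r$ be arbitrary, with $\mathfrak q(r;\alpha,k)<\infty$. By \eqref{eq:squares}, $fr'$ and $f^2r$ belong to $L^2(I)$. If $p\ge1$ on $[t_1,\infty)$, then
\[
f(t)|r(t)-r(t_1)|\le\int_{t_1}^te^{-(t-y)}f(y)|r'(y)|\,dy\longrightarrow0\qquad(t\to+\infty).
\]
The same argument applies at $-\infty$, so $fr\to0$ at infinity. Let $r_N$ be $r$ times a cut-off that passes from $1$ to $0$ on $N\le|t|\le N+1$, with bounded slope. Then $fr_N'\to fr'$ and $f^2r_N\to f^2r$ in $L^2$. Hence $\mathfrak q(r_N;\alpha,k)\to\mathfrak q(r;\alpha,k)$, and (1) follows.
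\end{proof}

\section{Upper bound}\label{s:up}

We use the coordinates $(s,t)$ and the Jacobian $\ja=1-\e k(s)t$ of Appendix~\ref{a:frenet}. Fix $\delta>0$ so small that the tubes $\{|t_j|<3\delta/\e\}$ around the dilated curves are disjoint, and that these coordinates are valid in them with $\ja\ge\frac12$. Choose a smooth partition of unity $\chi_*^2+\sum_{j=0}^\ell\chi_j^2=1$ on $\Omega_\e$, with values in $[0,1]$ and gradients of order $\e$. We take $\chi_j$ to be a function of $t_j$, equal to $1$ for $|t_j|\le\delta/\e$ and to $0$ for $|t_j|\ge2\delta/\e$.

\begin{proposition}\label{prop:up}
Let $n_j$ be integers with $|n_j-\Phi_j(\e)|\le1$. For every $\eta>0$ there is a configuration whose energy is at most
\[
\mathcal M(\e)+\e\sum_j\Big(\mathcal R_j+\frac{4\pi^2K_j}{L_j}(n_j-\Phi_j(\e))^2\Big)+C\eta\e+C_\eta\e^2 .
\]
\end{proposition}

\begin{proof}
Let $\bb=-\frac12\e^2\sum_j\chi_jF_j(t_j)$, so that $\|\bb\|_{L^1}=\OO(\e)$. Let $A$ be the rotated gradient of the Dirichlet solution of $\Delta\phi=B_0+\bb$. Then $A$ is continuous, $A\in H^1$ and $B=B_0+\bb$.

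We construct $\psi$ separately in each active tube, and set $\psi=0$ elsewhere. Put
\[
\alpha(s)=\frac{2\pi(n-\Phi)}L-ck(s),\qquad\tilde\alpha=\alpha-\frac1L\int_{\e^{-1}\Omega_j}\bb\,dx=\alpha+\OO(\e).
\]
Define a vector field $v$ in the tube by
\[
v_\nu=0,\qquad\ja v_T=\xi+\e\tilde\alpha(s)+\int_0^t\ja B\,dt' .
\]
By \eqref{eq:curl}, $v+A$ is curl free. By \eqref{eq:Phi} and $\int k\,ds=2\pi$, its circulation along the curve is
\[
\frac{\xi L}\e+\int_0^L\tilde\alpha\,ds+\int_{\e^{-1}\Omega_j}B\,dx=2\pi n .
\]
So $v+A=\nabla\theta$, where $e^{i\theta}$ is single valued. With $w=\alpha(s)+k(s)\omega(t)$, we have
\[
v_T-W=\ja^{-1}\big(\e w+\OO(\e^2)\big).
\]
Take $r_1,r_2$ from Lemma~\ref{lem:Q} and set
\[
r(s,t)=\alpha(s)r_1(t)+k(s)r_2(t),\qquad\psi=\chi_jf(t)(1+\e r)e^{i\theta}.
\]

By \eqref{eq:id}, the energy in the tube is the integral of
\[
q(\psi)+\frac\lambda2(|\psi|^2-f^2)^2-\frac\lambda2f^4+(X\Delta t+g\bb)|\psi|^2+\e^{-2}\bb^2 .
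\]
The region where $\chi_j\ne1$ contributes $\OO(\e^\infty)$. Elsewhere we use \eqref{eq:polar}, $T\cdot\nabla(\e r)=\OO(\e^2)$ and $\ja\Delta t=-\e k$. The expression above, multiplied by $\ja$, becomes
\begin{multline*}
-\frac\lambda2(1-\e kt)f^4-\e kXf^2-\frac{\e^2}4F^2\\
+\e^2\Big(f^2\big((\partial_tr)^2+2gw\partial_tr+w^2\big)+2\lambda f^4r^2-2kXf^2r\Big)+\OO_\eta\big(\e^3(1+|t|)^6f^2\big).
\end{multline*}
We integrate with respect to $\e^{-1}ds\,dt$. By \eqref{eq:E13} and Lemma~\ref{lem:Q}(2), the result is at most
\[
\frac{LE_0}\e+2\pi E_1+\e LE_3+\e\int_0^LQ(\alpha(s),k(s))\,ds+C\eta\e+C_\eta\e^2 .
\]
Since $\alpha+ck=2\pi(n-\Phi)/L$, formula \eqref{eq:Q} concludes the proof.
\end{proof}

\section{Localization of minimizers}\label{s:loc}

\subsection{A lower bound for arbitrary configurations}
We introduce
\[
\Pi=\sum_j\chi_j^2f_j^2,\quad\zeta=|\psi|^2-\Pi,\quad Y=\sum_j\chi_j^2X_j\Delta t_j,\quad\gamma=\chi_*^2\operatorname{sgn}B_0+\sum_{j=0}^\ell\chi_j^2g_j .
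\]
Then $|\gamma|\le1$. Since $X_j\in L^2$, dominated convergence gives
\begin{equation}\label{eq:Y}
\e^{-1}\int_{\Omega_\e}Y^2dx\longrightarrow\sum_j\|X_j\|^2\int_{\Gamma_j}k_j^2\,ds .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\lambda_\e=\lambda-3\e^{1/2}$. For small $\e$ and all $(\psi,A)$,
\begin{multline}\label{eq:basic}
\G(\psi,A)\ge\mathcal M(\e)+\e\sum_jL_jE_{3,j}+\sum_j\int q_j(\chi_j\psi)\\
+\int\Big(\frac{\lambda_\e}2\zeta^2+Y\zeta\Big)+\e^{-2}\int\Big(\bb+\frac{\e^2}2\gamma|\psi|^2\Big)^2-C\e^{3/2}.
\end{multline}
\end{lemma}

\begin{proof}
We apply the IMS localization formula to $\int|\nabla_A\psi|^2$. Its error term is $-\int\Upsilon|\psi|^2$, where $\Upsilon=|\nabla\chi_*|^2+\sum_{j=0}^\ell|\nabla\chi_j|^2$. We have $\int\Upsilon^2=\OO(\e^2)$ and $\int\Upsilon\Pi=\OO(\e^\infty)$.

On an active tube we use \eqref{eq:id}. On an inactive tube, \eqref{eq:id}, $q\ge0$, $X\Delta t=\OO(\e)$ and $\beta_j>\lambda$ give
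\[
\int|\nabla_A(\chi_j\psi)|^2\ge\int(\lambda+g_j\bb)\chi_j^2|\psi|^2 .
\]
For compactly supported $u$, integrating $\curl J=2P-B|u|^2$ gives $\int|\nabla_Au|^2\ge\pm\int B|u|^2$. We apply this to $\chi_*\psi$ on each region where $B_0$ is constant. Since $|B_0|\ge\lambda$,
\[
\int|\nabla_A(\chi_*\psi)|^2\ge\int(\lambda+\bb\operatorname{sgn}B_0)\chi_*^2|\psi|^2 .
\]
Adding these contributions, we obtain
\[
\G\ge\sum_j\int q_j(\chi_j\psi)+\int\Big(\frac\lambda2\zeta^2-\frac\lambda2\Pi^2+(Y-\Upsilon)(\Pi+\zeta)+\gamma\bb|\psi|^2+\e^{-2}\bb^2\Big).
\]
By \eqref{eq:E13} and \eqref{eq:jac}, $\int(Y\Pi-\frac\lambda2\Pi^2)=\mathcal M(\e)+\OO(\e^\infty)$. Next, $\Upsilon|\zeta|\le\e^{1/2}\zeta^2+\e^{-1/2}\Upsilon^2$. Completing the square in $\bb$ leaves the term $-\frac14\e^2\gamma^2|\psi|^4$, and
\[
\tfrac14\e^2\gamma^2|\psi|^4\le\tfrac14(1+\e)\e^2\gamma^2\Pi^2+\tfrac\e2\zeta^2,\qquad\tfrac14\e^2\int\gamma^2\Pi^2=-\e\sum_jL_jE_{3,j}+\OO(\e^2).
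\]
These estimates give \eqref{eq:basic}.
\end{proof}

\subsection{Estimates for low energy solutions}

\begin{proposition}\label{prop:apriori}
Let $(\psi,A)$ solve the Ginzburg--Landau equations, with $|\psi|\le1$ and $\G(\psi,A)\le\mathcal M(\e)+C_0\e$. Then, for small $\e$,
\begin{equation}\label{eq:apriori}
\sum_j\int q_j(\chi_j\psi)+\int\zeta^2\le C\e,\qquad\int\bb^2\le C\e^3,\qquad\|\zeta\|_{L^\infty}\le C\e^{1/5}.
\end{equation}
\end{proposition}

\begin{proof}
The first estimate follows from \eqref{eq:basic}, \eqref{eq:Y} and Cauchy's inequality. So does the bound $\int(\bb+\frac12\e^2\gamma|\psi|^2)^2\le C\e^3$. Since $\int|\psi|^4\le2\int(\Pi^2+\zeta^2)\le C/\e$, the second estimate follows.

By Lemma~\ref{lem:reg}, $\zeta$ is H\"older continuous with exponent $2/3$, uniformly in $\e$. If $|\zeta(x)|=z$, then $|\zeta|\ge z/2$ on a set of area at least $C^{-1}z^3$. Hence $z^5\le C\e$.
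\end{proof}

By Proposition~\ref{prop:up}, this applies to minimizers, and it proves item (2) of Theorem~\ref{thm:main}. We also record that $\|\bb\|_{L^1}=\OO(\e^{1/2})$, because $|\Omega_\e|=\OO(\e^{-2})$.

\section{Lower bound}\label{s:low}

\begin{proposition}\label{prop:low}
Let $(\psi,A)$ be a minimizer, with winding numbers $n_j$. Then $n_j-\Phi_j(\e)=\OO(1)$ and
\[
\G(\psi,A)\ge\mathcal M(\e)+\e\sum_j\Big(\mathcal R_j+\frac{4\pi^2K_j}{L_j}(n_j-\Phi_j(\e))^2\Big)+o(\e).
\]
\end{proposition}

\begin{proof}
It suffices to show that any sequence of minimizers with $\e\to0$ has a subsequence along which both claims hold.

\smallskip\noindent\emph{Step 1. Compactness.}
Fix an active curve, and let $\Sigma_N=(\R/L\Z)\times\{t\in I:|t|<N\}$, with the measure $ds\,dt$. By \eqref{eq:apriori}, $\rho=|\psi|/f\to1$ uniformly on $\Sigma_N$. There we can write $\psi=\rho fe^{i\theta}$ locally and set $v=\nabla\theta-A$. Define
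\[
r_\e=\frac{\rho-1}\e,\qquad w_\e=\frac{v_T-W}\e,\qquad z_\e=\frac{v_\nu}\e .
\]
On $\Sigma_N$ we have $\zeta=\e f^2(1+\rho)r_\e$ and $dx=\e^{-1}\ja\,ds\,dt$, and both $f$ and $1-|g|$ are bounded away from $0$. So \eqref{eq:apriori} and \eqref{eq:polar} show that $r_\e$, $\partial_tr_\e$, $w_\e$ and $z_\e$ are bounded in $L^2(\Sigma_N)$. After a diagonal extraction,
\[
r_\e\rightharpoonup r,\qquad\partial_tr_\e\rightharpoonup\partial_tr,\qquad w_\e\rightharpoonup w\qquad\text{in }L^2(\Sigma_N),\text{ for every }N .
\]

\smallskip\noindent\emph{Step 2. The limiting momentum.}
By \eqref{eq:curl}, the relation $\curl v=-B$ reads
\[
\partial_t(\ja w_\e)=kW+\e\partial_sz_\e+\e^{-1}\ja\bb .
\]
By \eqref{eq:apriori}, $\|\bb\|_{L^2(\Sigma_N)}=\OO(\e^2)$. Passing to the limit in the sense of distributions gives $\partial_tw=kW$. Thus
\[
w(s,t)=\alpha(s)+k(s)\omega(t)\qquad\text{for some }\alpha\in L^2(\R/L\Z).
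\]
Next we insert $v_T=W+\e w_\e$ in \eqref{eq:circ}. Using \eqref{eq:flux}, \eqref{eq:Phi} and $\|\bb\|_{L^1}=\OO(\e^{1/2})$, we find, for almost every $t$ with $|t|<N$,
\[
\int_0^L\ja w_\e\,ds=2\pi\big(n-\Phi(\e)-c\big)+2\pi\omega(t)+\OO(\e^{1/2}).
\]
Integrating over $0<t<1$ shows that $n-\Phi(\e)$ converges to some real number $m$, and that
\begin{equation}\label{eq:constraint}
\int_0^L(\alpha+ck)\,ds=2\pi m .
\end{equation}

\smallskip\noindent\emph{Step 3. Reduction to $Q$.}
In \eqref{eq:basic} we write
\[
\frac{\lambda_\e}2\zeta^2+Y\zeta=\frac{\lambda_\e}2\Big(\zeta+\frac Y{\lambda_\e}\Big)^2-\frac{Y^2}{2\lambda_\e}.
\]
We keep the nonnegative terms only on the sets $\Sigma_N$, and we drop the second line of \eqref{eq:polar} and the term containing $\bb$. With \eqref{eq:Y}, this gives
\[
\frac{\G-\mathcal M(\e)}\e\ge\sum_j\Big(L_jE_{3,j}+I_{j,N}(\e)-\frac{\|X_j\|^2}{2\lambda}\int_{\Gamma_j}k_j^2\,ds\Big)+o(1),
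\]
where
\[
I_{j,N}(\e)=\int_{\Sigma_N}\Big[f^2\big((\partial_tr_\e)^2+2g\rho w_\e\partial_tr_\e+\rho^2w_\e^2\big)+\frac{\lambda_\e}2\Big(f^2(1+\rho)r_\e-\frac{kX}{\lambda_\e\ja}\Big)^2\Big]\ja\,ds\,dt .
\]
The integrand is a nonnegative quadratic form in weakly convergent quantities, and $\rho,\ja\to1$ uniformly. By weak lower semicontinuity,
\[
\liminf_{\e\to0}I_{j,N}(\e)\ge\int_{\Sigma_N}\Big[f^2\big((\partial_tr)^2+2gw\partial_tr+w^2\big)+\frac\lambda2\Big(2f^2r-\frac{kX}\lambda\Big)^2\Big]ds\,dt .
\]
Let $N\to\infty$ by monotone convergence. Comparing with \eqref{eq:frakq}, we get
\[
\liminf_{\e\to0}\frac{\G-\mathcal M(\e)}\e\ge\sum_j\Big(L_jE_{3,j}+\int_0^{L_j}\mathfrak q_j\big(r_j(s,\cdot);\alpha_j(s),k_j(s)\big)\,ds\Big).
\]
By Lemma~\ref{lem:Q}(1), \eqref{eq:Q}, \eqref{eq:constraint} and the Cauchy--Schwarz inequality, the last integral is at least
\[
E_{2,j}\int_{\Gamma_j}k_j^2\,ds+\frac{4\pi^2K_j}{L_j}m_j^2 .\qedhere
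\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (2) was proved in Section~\ref{s:loc}. Apply Proposition~\ref{prop:up} with the integers nearest to the $\Phi_j(\e)$ and with $\eta$ arbitrarily small. Comparing with Proposition~\ref{prop:low} gives item (1), as well as
\[
\sum_j\frac{K_j}{L_j}\Big((n_j-\Phi_j(\e))^2-\dist(\Phi_j(\e),\Z)^2\Big)\le o(1).
\]
Each term of this sum is nonnegative and $K_j>0$, so item (3) follows.
\end{proof}

\section{The disc}\label{s:disc}

We prove Theorem~\ref{thm:disc}. Here $\Omega_\e$ is the disc of radius $R=1/\e$, $(r,\theta)$ are polar coordinates, $t=R-r$ and $T=e_\theta$. Let $(\psi,A)$ be a minimizer. We take it in the Coulomb gauge, where it is smooth. Its winding number $n$ satisfies $|n-\Phi_0(\e)|\le1$, and in particular $n\ge1$.

Let $(\psi_0,A_0)$ minimize $\G$ among the configurations $(\varphi(r)e^{in\theta},a(r)e_\theta)$ with $\varphi$ real. We choose it depending only on $n$ and $\e$. It exists by the direct method, we may assume $0\le\varphi\le1$, and it is a smooth solution of the Ginzburg--Landau equations. The trial state of Proposition~\ref{prop:up} belongs to this class, so Proposition~\ref{prop:apriori} applies to $(\psi_0,A_0)$. We will show that $(\psi,A)$ is gauge equivalent to $(\psi_0,A_0)$. With Theorem~\ref{thm:main}(3), this implies the theorem.

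\smallskip\noindent\emph{Step 1. The radial potential function.}
Let $W_0=n/r-a$ and $\bb_0=\curl A_0-1$. The equations are
\begin{equation}\label{eq:rad}
-\Delta\varphi+W_0^2\varphi=\lambda(1-\varphi^2)\varphi,\qquad\partial_r\bb_0=-\e^2W_0\varphi^2,\qquad\partial_r\varphi(R)=\bb_0(R)=0 .
\end{equation}
Since $\varphi\not\equiv0$, it is positive on $(0,R]$. We have $|\nabla\bb_0|\le\e^2|\nabla_{A_0}\psi_0|$, so Lemma~\ref{lem:reg} and \eqref{eq:apriori} give $\|\bb_0\|_{L^\infty}\to0$. In particular $1+\bb_0>\lambda$ for small $\e$. Moreover,
\[
\partial_r(rW_0)=-r(1+\bb_0)<0,\qquad RW_0(R)=n-\frac{R^2}2+o(1)=\xi R+\OO(1).
\]
Therefore $W_0\to W$ locally uniformly in the variable $t\ge0$. Likewise $\varphi\to f$, by \eqref{eq:apriori}.

Put $F_0(r)=2\int_0^rW_0\varphi^2dr'$, $g_0=F_0/\varphi^2$ and $p_0=\partial_r\varphi/\varphi$. The function $Z_0=\partial_r\varphi-W_0\varphi$ is bounded near $r=0$ and satisfies
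\[
\partial_rZ_0+\Big(W_0+\frac1r\Big)Z_0=(1+\bb_0-\lambda+\lambda\varphi^2)\varphi>0 .
\]
The integrating factor $r^{n+1}\exp(-\int_0^ra)$ vanishes at $r=0$, so $Z_0>0$. Hence $\varphi^2-F_0=2\int_0^rZ_0\varphi\,dr'>0$, that is, $g_0<1$.

Take $N$ with $W(N)>0$. Since $rW_0$ decreases in $r$, we have $W_0>0$ on $\{t\ge N\}$ for small $\e$. So $0\le g_0<1$ there. Viewing $F_0$ as a function of $t$,
\[
0\le F_0(t)-2\int_t^NW_0\varphi^2dt'\le\varphi^2|_{t=N}\qquad(0\le t\le N).
\]
Letting $\e\to0$ and then $N\to\infty$, we find that $F_0\to F$ and $g_0\to g$ locally uniformly in $t$. By Lemma~\ref{lem:g}, for small $\e$ we have $|g_0|<1$ for all $r>0$, and $1-|g_0|\ge C^{-1}$ on $\{t\le1\}$. The boundary value $F_{\rm b}$ of $F_0$ tends to $F(0)=0$.

\smallskip\noindent\emph{Step 2. Comparison of the energies.}
Let $q_0$ be the form \eqref{eq:q} built with $p_0,W_0,g_0$, and set
\[
\tilde\bb=\curl(A-A_0),\qquad\tilde\zeta=|\psi|^2-\varphi^2,\qquad\rho=|\psi|/\varphi .
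\]
On $\{t\le1\}$, $\rho\to1$ uniformly. There we define $v$ from $\psi$ as before, and $\tilde v=v-W_0T$.

We have $\partial_tg_0=2p_0g_0-2W_0$. By \eqref{eq:rad}, the bracket in \eqref{eq:point} equals $\lambda(1-\varphi^2)+g_0\tilde\bb$. Apply \eqref{eq:point} to $\psi$ times cut-offs that vanish near the origin and tend to $1$ in $H^1$, and use Fatou's lemma for $q_0\ge0$. Since $p_0=0$ on the boundary, we obtain
\[
\int|\nabla_A\psi|^2\ge\int\Big(q_0(\psi)+\big(\lambda(1-\varphi^2)+g_0\tilde\bb\big)|\psi|^2\Big)+F_{\rm b}\oint_{\partial\Omega_\e}\rho^2\,\tilde v\cdot T .
\]
By \eqref{eq:rad},
\[
\G(\psi_0,A_0)=\int\Big(\e^{-2}\bb_0^2-\frac\lambda2\varphi^4\Big),\qquad2\e^{-2}\bb_0=F_{\rm b}-F_0 .
\]
The two winding numbers agree, so $\oint\tilde v\cdot T=-\int\tilde\bb$. Combining these relations,
\begin{multline}\label{eq:disc}
0\ge\G(\psi,A)-\G(\psi_0,A_0)\\
\ge\int\Big(q_0(\psi)+\frac\lambda2\tilde\zeta^2+g_0\tilde\bb\tilde\zeta+\e^{-2}\tilde\bb^2\Big)+F_{\rm b}\oint_{\partial\Omega_\e}(\rho^2-1)\,\tilde v\cdot T .
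\end{multline}

On $\{t\le1\}$ we have $\curl\tilde v=-\tilde\bb$ and, by \eqref{eq:polar}, $|\nabla\rho|^2+|\tilde v|^2\le Cq_0(\psi)$. Stokes' theorem, applied to $(1-t)(\rho^2-1)\tilde v$ on this collar, gives
\begin{align*}
\Big|\oint_{\partial\Omega_\e}(\rho^2-1)\,\tilde v\cdot T\Big|
&\le C\int_{t<1}\Big(\big(|\nabla\rho|+|\rho^2-1|\big)|\tilde v|+|\rho^2-1||\tilde\bb|\Big)\\
&\le C\int\big(q_0(\psi)+\tilde\zeta^2+\tilde\bb^2\big).
\end{align*}
Since $F_{\rm b}\to0$ and $|g_0|<1$, \eqref{eq:disc} forces $q_0(\psi)=\tilde\zeta=\tilde\bb=0$ for small $\e$. After a change of gauge, $A=A_0$. By \eqref{eq:qpos}, $\psi/\psi_0$ is then constant on the punctured disc, and its modulus is $1$. This completes the proof.\qed

\appendix

\section{Frenet coordinates}\label{a:frenet}

Let $\mathbf m(s)$, $s\in\R/L\Z$, be a counterclockwise arc length parametrization of $\Gamma_j$. Let $T=\mathbf m'$ and let $\nu$ be the unit normal pointing into $\Omega_j$, so that $T'=k\nu$ and $\int k\,ds=2\pi$. Near $\e^{-1}\Gamma_j$ we write $x=\e^{-1}\mathbf m(s)+t\nu(s)$. Thus $s$ is measured on the original scale and $t$ on the dilated one. With $\ja=1-\e k(s)t$,
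\begin{gather}
dx=\e^{-1}\ja\,ds\,dt,\qquad T\cdot\nabla=\e\ja^{-1}\partial_s,\qquad\Delta t=-\e k\ja^{-1},\label{eq:jac}\\
\ja\curl v=\e\partial_sv_\nu-\partial_t(\ja v_T).\label{eq:curl}
\end{gather}
The region $\Omega^t$ enclosed by the parallel curve at signed distance $t$ has applied flux
\begin{equation}\label{eq:flux}
\int_{\Omega^t}B_0\,dx=\Big(\int_{\e^{-1}\Omega_j}B_0\,dx\Big)-\sigma(t)\Big(\frac{Lt}\e-\pi t^2\Big).
\end{equation}
The term in the first parentheses is $\e^{-2}$ times the integral in \eqref{eq:Phi}. Suppose that $\psi\in H^1$ is continuous, has no zero in a tube around the curve, and has winding number $n$. Then $v=\operatorname{Im}(\bar\psi\nabla_A\psi)/|\psi|^2$ satisfies $\curl v=-B$ in the tube and, for almost every $t$,
\begin{equation}\label{eq:circ}
\e^{-1}\int_0^Lv_T\,\ja\,ds=2\pi n-\int_{\Omega^t}B\,dx .
\end{equation}

\section{A regularity estimate}

\begin{lemma}\label{lem:reg}
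Suppose that $-\nabla_A^2\psi=\lambda(1-|\psi|^2)\psi$ in $\Omega_\e$, with $\nu\cdot\nabla_A\psi=0$ on $\partial\Omega_\e$, and that $|\psi|\le1$ and $\|\bb\|_{L^2}\le1$. Then $\psi$ is continuous and, for small $\e$,
\[
\|\nabla_A\psi\|_{L^6(\Omega_\e\cap D(x,1))}\le C\qquad(x\in\Omega_\e),
\]
where $D(x,1)$ is the unit disc centered at $x$. In particular, $|\psi|$ is H\"older continuous with exponent $2/3$, uniformly in $\e$.
\end{lemma}

\begin{proof}
Choose a simply connected domain $O$ with $\Omega_\e\cap D(x,2)\subset O\subset\Omega_\e$, whose diameter and boundary regularity are controlled independently of $x$ and $\e$. Testing the equation with $\psi$ times the square of a cut-off gives $\|\nabla_A\psi\|_{L^2(O)}\le C$.

After a change of gauge in $H^2(O)$, we may assume that $\Div A=0$ in $O$ and that $A$ is tangent to $\partial O$. Then $\|A\|_{H^1(O)}\le C\|B\|_{L^2(O)}\le C$. Hence
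\[
\Delta\psi=2iA\cdot\nabla\psi+|A|^2\psi-\lambda(1-|\psi|^2)\psi
\]
is bounded in $L^{3/2}(O)$, and $\partial_\nu\psi=0$ on $\partial O\cap\partial\Omega_\e$. Local elliptic estimates bound $\psi$ in $W^{2,3/2}(\Omega_\e\cap D(x,1))$, and therefore in $W^{1,6}$. The last assertion follows from $|\nabla|\psi||\le|\nabla_A\psi|$ and Morrey's inequality.
\end{proof}

\end{document}
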